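# Normal Structure of Twisted Chevalley Groups without Invertibility Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the subgroups of a twisted Chevalley group $G_\sigma(R)$ that are normalized by its elementary subgroup, without assuming that $2$ or $3$ is invertible in the commutative ring $R$. The classification is indexed by levels, which generalize invariant ideals. In relative rank at least $3$, and in type ${}^3D_4$, it holds for every ring. In types ${}^2A_3$ and ${}^2A_4$ we determine exactly when it holds, subject in type ${}^2A_4$ to a nondegeneracy condition that cannot be omitted. We also prove that the elementary subgroup is normal, with no hypothesis other than this condition.

## 1. Introduction

Let $\Phi$ be a root system of type $A_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ or $E_6$, with a diagram automorphism $\rho$ of order $d\in\{2,3\}$. Let $G$ be a Chevalley group scheme of type $\Phi$ whose weight lattice is stable under $\rho$. Take a commutative ring $R$ with unity and an automorphism $\theta\colon r\mapsto\bar r$ with $\theta^d=1$. We allow $\theta=1$.

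The twisted Chevalley group $G_\sigma(R)$ is the fixed group of $\sigma=\rho\theta$ in $G(R)$. It has root subgroups $X_a$, indexed by the reduced twisted root system $\Psi=\Phi_\rho$. They generate the elementary subgroup $E=E'_\sigma(R)$.

Our starting point is the following statement. In it $E(R,J)$ and $G_\sigma(R,J)$ denote the elementary and the full congruence subgroups of level $J$.

**Theorem 1.1** (Garge and Makadiya [GM]). *Suppose that $1/2\in R$, and also that $1/3\in R$ in type ${}^3D_4$. Every subgroup of $G_\sigma(R)$ normalized by $E$ lies between $E(R,J)$ and $G_\sigma(R,J)$ for a unique $\theta$-invariant ideal $J$.*

In type ${}^3D_4$ this statement needs correction. Bunina and Makadiya [BM] point out that ideals do not suffice for triality; see Example 9.2. Our aim is to find the correct classification and to remove the invertibility assumptions.

A *level* $L$ is a family of subgroups $L_a\subset X_a$ that is closed under the commutator formulas. Section 4 gives the precise definition and lists all levels. Let $E(R,L)$ be the normal closure of the $L_a$ in $E$, and put
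$$C(R,L)=\{g\in G_\sigma(R) : [g,E]\subset E(R,L)\}.$$
Write $\mathcal A(R)=\{(t,u)\in R^2: t\bar t=u+\bar u\}$. Two conditions occur in rank two.

- $(*)$ There is no ring homomorphism $f\colon R\to\mathbb F_2$ with $f\theta=f$.
- $(**)$ The elements $u$, for $(t,u)\in\mathcal A(R)$, generate the unit ideal of $R$.

**Theorem 1.2** (Main Theorem 1). *Let $R$ be arbitrary, but assume $(**)$ in type ${}^2A_4$. Then $E$ is normal in $G_\sigma(R)$.*

**Theorem 1.3** (Main Theorem 2). *Let $R$ be arbitrary, but assume $(**)$ in type ${}^2A_4$. The following are equivalent.*

*(a) For every subgroup $H\subset G_\sigma(R)$ normalized by $E$ there is a level $L$ with*
$$E(R,L)\subset H\subset C(R,L).$$

*(b) Either $\Psi$ has rank at least $3$, or $(*)$ holds.*

*In this case $L$ is unique and $[H,E]=E(R,L)$.*

Every subgroup lying in such a sandwich is clearly normalized by $E$. For triality we can also treat the rings that fail $(*)$.

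**Theorem 1.4** (Main Theorem 3). *Let the type be ${}^3D_4$ and let $R$ be arbitrary. A subgroup $H\subset G_\sigma(R)$ is normalized by $E$ if and only if there is a level $L$ with*
$$[E(R,L),E]\subset H\subset C(R,L).$$
*This level is unique.*

Without $(**)$, Theorems 1.2 and 1.3 fail (Example 9.1). If $d=2$ and $1/2\in R$, the levels are exactly the invariant ideals (Proposition 9.3). We give no classification in types ${}^2A_3$ and ${}^2A_4$ when $(*)$ fails. Already for $\mathrm{Sp}_4$ this case requires the radices of Costa and Keller [CK1].

Several special cases were known.

- For Chevalley groups, the classification is due to Vaserstein [V], Abe [A2], and Costa and Keller [CK1, CK2]. Our levels extend Abe's admissible pairs.
- Suzuki treated twisted groups over local rings [Su1], and proved normality of $E$ under conditions on $R$ [Su2].
- If $R$ is a Galois extension of its fixed ring, the theorem of Stavrova and Stepanov [SS] on isotropic reductive groups applies.
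- For ${}^2A_n$ with $n\ge5$, the simply connected case of Theorem 1.3 is due to Bak and Preusser [BP]. We quote it and only extend it to the other lattices.
- Type ${}^2D_n$ overlaps with Preusser's work on Petrov's unitary groups [P]. Danilevich [D] has related results on orthogonal groups.

The main new cases are ${}^2E_6$, ${}^3D_4$, ${}^2A_3$ and ${}^2A_4$ over rings that are not Galois over the fixed ring. We use localization in the manner of Taddei [T] and Bak [B]. The idea of reaching a parabolic subgroup from the big cell by repeated commutators comes from Stepanov [Ste] and [SS].

Section 2 fixes the notation, and Section 3 proves Theorem 1.2. Sections 4 and 5 study levels and the groups $E(R,L)$. Section 6 deduces Theorems 1.3 and 1.4 from two propositions, which are proved in Sections 7 and 8. Section 9 contains examples.

## 2. Twisted Chevalley Groups

We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. For background see [A1], [GM] and [St].

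### 2.1. Root subgroups

Let $K$ be the fixed ring of $\theta$. Let $\mathrm{Tr}(r)$ and $\mathrm N(r)$ be the sum and the product of $r,\theta r,\dots,\theta^{d-1}r$. The system $\Psi$ is $C_n$ for ${}^2A_{2n-1}$, $B_n$ for ${}^2A_{2n}$ and ${}^2D_{n+1}$, $F_4$ for ${}^2E_6$, and $G_2$ for ${}^3D_4$. Thus $\Psi=B_2$ exactly in types ${}^2A_3$ and ${}^2A_4$.

Each $a\in\Psi$ is a class of roots of $\Phi$, and $X_a$ is the fixed group of $\sigma$ in the product of their root subgroups. Outside type ${}^2A_{2n}$, long root elements $x_a(\cdot)$ have parameters in $K$ and short ones in $R$. In type ${}^2A_{2n}$ the parameters lie in $R$ and in $\mathcal A(R)$ respectively. On $\mathcal A(R)$ we use the operations
$$(t,u)\oplus(t',u')=(t+t',\,u+u'+t\bar t'),\qquad r\cdot(t,u)=(rt,\,r\bar ru).$$
For $k\in K$, let $x\mapsto k\cdot x$ be the endomorphism of $X_a$ that multiplies the parameter by $k$.

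A positive system determines subgroups $U$, $U^-$, $T$ and $B=TU$ of $G_\sigma(R)$. The corresponding subgroup schemes of $G$ are written in bold. We have $U=\prod_{a>0}X_a$, with unique expression in any fixed order, and we call the factors *components*. An element of $G_\sigma(R)$ in the big cell of $G$ lies in $U^-TU$.

Parabolic subgroups are written $P=MV$, with Levi factor $M$, radical $V$ and opposite radical $V^-$. For a simple root $\alpha$, the standard parabolic subgroup whose Levi factor has roots $\pm\alpha$ is denoted $P_\alpha$. For any root $c$, the parabolic subgroup with roots $\{b:(b,c)\ge0\}$ is denoted $P^c$, and its radical $V^c$.

The group $W(\Psi)$ is the fixed group of $\rho$ in $W(\Phi)$. The canonical lifts $n_w\in G(\mathbb Z)$ of its elements are fixed by $\sigma$ and permute the $X_a$. If $X_b$ is parametrized by $K$ or $R$, we also have $n_b=x_b(1)x_{-b}(-1)x_b(1)\in E$.

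### 2.2. Commutator formulas

We list the nontrivial commutators for linearly independent roots. First let the type differ from ${}^2A_{2n}$. Signs do not depend on the parameters. When $d=2$, a parameter may have to be replaced by its conjugate, which will never matter.

If $a,b,a+b$ have equal length, and are long when $\Psi=G_2$, then
$$[x_a(r),x_b(r')]=x_{a+b}(\pm rr').\tag{2.1}$$
If a long root $a$ and a short root $b$ form a base of a subsystem $B_2$, then
$$\begin{aligned}{}[x_a(k),x_b(r)]&=x_{a+b}(\pm kr)\,x_{a+2b}(\pm k\mathrm N(r)),\\ [x_{a+b}(r'),x_b(r)]&=x_{a+2b}(\pm\mathrm{Tr}(r'\bar r)).\end{aligned}\tag{2.2}$$

In type ${}^3D_4$ we choose the representatives of the short classes in a single $W(\Psi)$-orbit, as in [BM]. Then the $n_w$ change parameters only by signs. Put
$$r^\#=\bar r\,\bar{\bar r},\qquad r\times r'=(r+r')^\#-r^\#-r'^\#.$$
Note that $r\times1=\mathrm{Tr}(r)-r$ and $\mathrm{Tr}(r\times r')=\mathrm{Tr}(r)\mathrm{Tr}(r')-\mathrm{Tr}(rr')$. For a base $a$ (long), $b$ (short) there is an integer $m$ such that
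$$\begin{aligned}{}[x_a(k),x_b(r)]&=x_{a+b}(\pm kr)\,x_{a+2b}(\pm kr^\#)\,x_{a+3b}(\pm k\mathrm N(r))\,x_{2a+3b}(mk^2\mathrm N(r)),\\ [x_{a+b}(r'),x_b(r)]&=x_{a+2b}(\pm r\times r')\,x_{a+3b}(\pm\mathrm{Tr}(r^\#r'))\,x_{2a+3b}(\pm\mathrm{Tr}(rr'^\#)),\\ [x_{a+2b}(r'),x_b(r)]&=x_{a+3b}(\pm\mathrm{Tr}(rr')).\end{aligned}\tag{2.3}$$

In type ${}^2A_{2n}$ let $i,j,l\in\{\pm1,\dots,\pm n\}$ have distinct absolute values, and put $e_{-i}=-e_i$. In the natural representation, the root elements for $e_i-e_j$ and $e_i$ are
$$x_{ij}(r)=x_{-j,-i}(-\bar r)=1+re_{ij}-\bar re_{-j,-i},\qquad x_i(t,u)=1+te_{i0}+\bar te_{0,-i}+ue_{i,-i}.$$
They satisfy
$$\begin{aligned}{}[x_{ij}(r),x_{jl}(r')]&=x_{il}(rr'),\\ [x_{ij}(r),x_{i,-j}(r')]&=x_i(0,\bar rr'-r\bar r'),\\ [x_{ij}(r),x_j(t,u)]&=x_{i,-j}(-r\bar u)\,x_i(r\cdot(t,u)),\\ [x_i(t,u),x_j(t',u')]&=x_{i,-j}(t\bar t').\end{aligned}\tag{2.4}$$

All these formulas are homogeneous. If $x\in X_a$, $y\in X_b$ and $c=ia+jb$, then the $c$-components satisfy
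$$[k\cdot x,k'\cdot y]_c=k^ik'^j\cdot[x,y]_c.\tag{2.5}$$
Here $j\ge1/2$ and $i\le3j$. Half-integers occur only in the second line of (2.4), and then $k,k'$ are taken to be squares.

### 2.3. The two conditions

For $d=2$, let $K_0$ be the subring generated by the norms. It contains all traces and the squares of elements of $K$, and $R$ is integral over it.

**Lemma 2.1.** *Let $d=2$.*

*(a) Under $(*)$, the elements $r\bar r-r$ generate the unit ideal of $R$.*

*(b) Assume $(*)$. Let $Y_0\subset Y$ be $K_0$-modules, let $y\in Y$, and let $f\colon R\to Y$ be $K_0$-linear. If $\mathrm N(r)y+f(r)\in Y_0$ for all $r\in R$, then $y\in Y_0$.*

*(c) Under $(**)$, the elements $u\bar u$ with $(t,u)\in\mathcal A(R)$ generate the unit ideal of $K_0$.*

*Proof.* Let $\mathfrak m$ be a maximal ideal of $R$.

(a) If $\mathfrak m$ contains all $r(\bar r-1)$, then $r\notin\mathfrak m$ gives $\bar r\equiv1$, and hence $r\equiv1$. This contradicts $(*)$.

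(b) Comparing the arguments $r+1$, $r$ and $1$ gives $\mathrm{Tr}(r)y\in Y_0$. Comparing $j\in K_0$ and $1$ gives $(j^2-j)y\in Y_0$. If $\mathfrak m$ contained all these coefficients, we would have $2\equiv0$, $\bar r\equiv r$ and $r^4\equiv r^2$, contrary to $(*)$. So they generate the unit ideal of $K_0$.

(c) If $\mathfrak m=\bar{\mathfrak m}$, then $(**)$ gives some $u\bar u\notin\mathfrak m$. Otherwise take $(0,r-\bar r)$ with $r\in\mathfrak m\setminus\bar{\mathfrak m}$. ∎

## 3. Localization and the Normality of $E$

From here to the end of Section 8, we assume $(**)$ in type ${}^2A_4$.

Fix a maximal ideal $\mathfrak p$ of $K$. Let $S$ be the set of fourth powers of elements of $K\setminus\mathfrak p$, and let $\lambda\colon R\to R_S$ be the localization map. The ring $R_S$ is semilocal, and $\theta$ permutes its maximal ideals transitively. Fix one of them, $\mathfrak m$, with residue field $\kappa$. A subscript $\kappa$ denotes the image in $G(\kappa)$. By transitivity, $g\in G_\sigma(R_S)$ lies in the big cell if and only if $g_\kappa$ does.

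For $s\in S$, let $E(s)\subset E$ be generated by all $s\cdot X_a(R)$. We say that a statement holds *for small $y$* if, for some $s\in S$, it holds for all $y\in\lambda E(s)$ under consideration. Every element of $S$ divides an element of $S$ congruent to $1$ modulo $\mathfrak p$. Hence $\lambda(s\cdot X_a(R))$ and $X_a(R_S)$ have the same image in $G(\kappa)$.

**Lemma 3.1.** *Take all groups over $R_S$, and let $g\in G_\sigma(R_S)$.*

*(a) The group $G_\sigma(R_S)$ is generated by $T$, the $X_a$ and the $n_w$.*

*(b) We have $g_\kappa\in U_\kappa\,n\,U_\kappa$ for some $n\in G(\kappa)$ normalizing $\mathbf T$.*

*(c) Exclude the types ${}^2A_{2n}$ with $n\ge3$. If $g_\kappa$ centralizes $V_\kappa$ for a proper standard parabolic subgroup $MV$, then $g_\kappa\in\mathbf B(\kappa)$.*

*Proof.* Suppose first that $\mathfrak m\ne\bar{\mathfrak m}$. By the Chinese remainder theorem there is $r_0\in R_S$ of trace $1$, congruent to $1$ modulo $\mathfrak m$ and to $0$ modulo its conjugates. Consider the parameters $\mathrm{Tr}(r_0r)\in K_S$, $r\in R_S$ and $(t,r_0t\bar t+r-\bar r)\in\mathcal A(R_S)$. They show that $(X_a)_\kappa$ contains every root subgroup of $G(\kappa)$ in the class $a$. So (b) is the Bruhat decomposition. Moreover, some product of root elements moves $g$ into the big cell, which gives (a).

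Now let $\mathfrak m=\bar{\mathfrak m}$. The Bruhat cell of $g_\kappa$ is stable under $\sigma$, so it is indexed by some $w\in W(\Psi)$. Then $n_w^{-1}g$ lies in the big cell, which gives (a). Write $g=uvn_wtu'$ with $u\in U\cap{}^{n_w}U^-$, $v\in U^-\cap{}^{n_w}U^-$, $t\in T$ and $u'\in U$. Uniqueness in the big cell shows that $v_\kappa=1$, which gives (b).

For (c), conjugate by $U_\kappa$ so that $g_\kappa=nu$ with $u\in U_\kappa$. Let $w$ be the image of $n$ in the Weyl group. Take $x\ne1$ in $(X_b)_\kappa$, where $b$ is a root of $V$. Such an $x$ exists, by $(**)$ in type ${}^2A_4$. If $\mathfrak m\neq\bar{\mathfrak m}$, use the roots $b$ of $\Phi$ instead.

Then ${}^ux={}^{n^{-1}}x$. The left side has a nontrivial $b$-component, while the right side belongs to the root $w^{-1}b$. So $w$ fixes all roots of $V$. These roots span, and hence $w=1$. ∎

We need two consequences of the commutator formulas. The first is this.

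**(3.1)** *Given $s\in S$ and $b\in\Psi$, the subgroup $s^3\cdot X_b(R)$ lies in the group generated by the $s\cdot X_c(R)$ with $c\ne\pm b$.*

Indeed, suppose that $\langle b,a^\vee\rangle=1$ for a long root $a$. Then the $b$-components of the commutators $[x_a(s),s\cdot y]$, for $y\in X_{b-a}(R)$, fill $s^2\cdot X_b(R)$. Otherwise $b=a+2c$ is a long root of $C_n$ or $B_2$, and we use $[x_a(sk),x_c(s)]$. In type ${}^2A_4$ we use $[x_a(sr),x_c(s\cdot(t,u))]$ together with $(**)$. In each case the remaining components lie in the permitted subgroups.

For the second, let $x\in X_a(R_S)$ and choose $k\in S$ with $k\cdot x=\lambda(x_0)$. For $y\in X_b(R)$ with $b\ne\pm a$, and for $s\in S$, formula (2.5) gives
$$[x,\lambda(k^3s^2\cdot y)]_c=\lambda\big(k^{3j-i}s^{2j}\cdot[x_0,y]_c\big).\tag{3.2}$$
The scalar on the right is $s$ times a square of $K$.

**Lemma 3.2.** *For $g\in G_\sigma(R_S)$ and $s\in S$, we have ${}^gy\in\lambda E(s)$ for small $y$.*

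*Proof.* The property is preserved under products, and it is clear for $T$ and the $n_w$. For $g\in X_a(R_S)$ it follows from (3.2), after using (3.1) to eliminate the generators in $X_{\pm a}$. Now apply Lemma 3.1(a). ∎

**Lemma 3.3.** *Suppose that a subgroup of $E$ contains, for every $\mathfrak p$, some $E(s)$ with $s\notin\mathfrak p$. Then it equals $E$.*

*Proof.* Choose finitely many such $s_i$ with $\sum k_is_i^2=1$. If $X_a$ is parametrized by $K$ or $R$, every $x\in X_a$ equals $\prod s_i\cdot(k_is_i\cdot x)$. For $\mathcal A(R)$, this product has the same first coordinate as $x$. The remaining element $(0,u)$ is the sum of the $s_i\cdot(0,k_iu)$. ∎

Suppose that $R$ is Noetherian. Then some $s_0\in S$ annihilates $\ker\lambda$, and so $s_0R\cap\ker\lambda=0$. Let $G_0$ be the kernel of reduction modulo $s_0R$ in $G_\sigma(R)$. Evaluating regular functions that vanish at the identity gives the following.

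**(3.3)** *The map $\lambda$ is injective on $G_0$. If $z\in G_0$ and $\lambda(z)\in U(R_S)$, then $z\in U(R)$.*

*Proof of Theorem 1.2.* We must show that ${}^gy\in E$ for given $g\in G_\sigma(R)$ and $y\in E$. These elements and the condition $(**)$ involve finitely many elements of $R$. So we may assume that $R$ is finitely generated, hence Noetherian.

For each $\mathfrak p$, Lemma 3.2 gives $s\in s_0S$ with $\lambda({}^gE(s))\subset\lambda E(s_0)$. By (3.3), ${}^gE(s)\subset E$. Apply Lemma 3.3 to $E\cap{}^{g^{-1}}E$. ∎

## 4. Levels

**Definition.** A *level* is a family $L$ of normal subgroups $L_a\subset X_a$, permuted by the elements $n_b\in E$ of §2.1, with the following property. If $a,b$ are linearly independent, $x\in L_a$ and $y\in X_b$, then every component of $[x,y]$ lies in $L$.

For every positive system, $U(L)=\prod_{a>0}L_a$ is then a normal subgroup of $U$. We define $U^-(L)$ and $V^\pm(L)$ in the same way.

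The levels can be read off from §2.2. Outside type ${}^2A_{2n}$, a level is a pair of additive subgroups $A\subset K$ (long roots) and $I\subset R$ (short roots) such that
$$KI\subset I,\qquad RA\subset I,\qquad \mathrm{Tr}(RI)\subset A,\qquad K\,\mathrm N(I)\subset A,$$
together with the conditions in the following table. For $d=2$ these inclusions imply $\bar I=I$.

| Type | Further conditions |
|---|---|
| ${}^2A_3$ | $\mathrm N(R)A\subset A$ |
| ${}^2A_{2n-1}$, $n\ge3$ | $\mathrm N(R)A\subset A$, and $I$ is an ideal of $R$ |
| ${}^2D_n$ | $A$ is an ideal of $K$ |
| ${}^2E_6$ | $A$ is an ideal of $K$, and $I$ is an ideal of $R$ |
| ${}^3D_4$ | $A$ is an ideal of $K$, $I\times R\subset I$, and $I^\#\subset I$ |

In type ${}^2A_4$, a level consists of invariant additive subgroups $I_+,I_-\subset R$ and a subgroup $\Omega\subset\mathcal A(R)$. They serve the roots $\pm(e_1+e_2)$, $\pm(e_1-e_2)$ and the short roots respectively. For $\xi\in I_\pm$, $(t,u)\in\Omega$, $(t',u')\in\mathcal A(R)$ and $r\in R$, we require
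$$\xi u'\in I_\mp,\qquad ru,\ t\bar t'\in I_+\cap I_-,\qquad \xi\cdot(t',u'),\ \ (0,r\xi-\overline{r\xi}),\ \ r\cdot(t,u)\in\Omega.$$
For ${}^2A_{2n}$ with $n\ge3$ the conditions are the same, except that $I_+=I_-$ is an ideal.

For ${}^2A_n$ with $n\ge5$, the levels are the form ideals and odd form ideals of [BP]. **We exclude these types from now on, except where they are named.**

When $\Psi=B_2$, the long parameter sets are $K_0$-modules. In type ${}^2A_4$ this follows from Lemma 2.1(c), because $I_\pm$ is stable under multiplication by every $\mathrm N(r)u'\bar u'$. So in all types $L_a$ is stable under scaling by squares of $K$. By (2.5), the subgroups
$$L_{a,S}=\{x\in X_a(R_S): s\cdot x\in\lambda(L_a)\text{ for some }s\in S\}$$
form a level $L_S$ over $R_S$. We call $L$ *proper at* $\mathfrak p$ if all $L_a$ have trivial image in $G(\kappa)$.

**Lemma 4.1.** *(a) If $x\in X_a(R)$ and $\lambda(x)\in L_S$ for every $\mathfrak p$, then $x\in L_a$.*

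*(b) If $L$ is not proper at $\mathfrak p$, there is $s\in S$ with $s\cdot X_a(R)\subset L_a$ for all $a$.*

*Proof.* (a) For each $\mathfrak p$, some $s\in S$ has $s\cdot x\in L_a$. These elements $s$ generate the unit ideal of the subring generated by the squares of $K$, since $K$ is integral over it. This settles the cases with parameters in $K$ or $R$. For $\mathcal A(R)$, a product of elements $k_is_i\cdot x\in L_a$ has the same first coordinate as $x$. Dividing by it, we reduce to a parameter $(0,u)$, where the same argument applies.

(b) We also write $\mathfrak m$ for its contraction to $R$. If $\mathfrak m\ne\bar{\mathfrak m}$, choose $r_0\notin\mathfrak m$ lying in the other conjugates of $\mathfrak m$.

Outside type ${}^2A_4$, the set $A$ contains an element $k\notin\mathfrak p$. Indeed, if $r\in I\setminus\mathfrak m$, take $\mathrm N(r)$ when $\mathfrak m=\bar{\mathfrak m}$ and $\mathrm{Tr}(r_0r)$ otherwise. Then $kR\subset I$ and $k^dK\subset A$.

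In type ${}^2A_4$, let $\mathfrak a$ be the largest ideal contained in $I_+\cap I_-$. It is invariant, and it contains $u$ and $t^2$ for every $(t,u)\in\Omega$. If $\xi\in I_\pm\setminus\mathfrak m$, then some $\xi\cdot\eta\in\Omega$ is nonzero modulo $\mathfrak m$. Here $\eta$ is given by $(**)$ if $\mathfrak m=\bar{\mathfrak m}$, and $\eta=(\mathrm{Tr}\,r_0,\ r_0\mathrm{Tr}\,r_0)$ otherwise. So $\mathfrak a\not\subset\mathfrak m$ in every case. Thus $\mathfrak a$ contains some $k\in K\setminus\mathfrak p$, and $k\cdot\mathcal A(R)\subset\Omega$. ∎

**From now on we also assume $(*)$ when $\Psi=B_2$**, except in the proof that (a) implies (b) in Theorem 1.3.

The next lemma holds over $R_S$ for the level $L_S$. It also holds over $R$, taking $S=\{1\}$, so that every $y$ is small.

**Lemma 4.2.** *Let $c$ be a positive root, which is long if $\Psi\ne B_2$ and simple if $\Psi=B_2$. Let $x=x'x''\in U$, where $x'$ involves only roots $a$ with $(a,c)<0$, and $x''$ only roots $a\ne c$ with $(a,c)\ge0$. If $[x,y]\in U(L)$ for small $y\in X_c$, then $x'\in U(L)$.*

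*Proof.* Suppose that $c$ is long and the type is not ${}^2A_4$. Then $x''$ commutes with $X_c$. Delete the components of $x'$ that lie in $L$. If any remain, let $x_a(r)$ be one of least height. The $(a+c)$-component of $[x',x_c(s)]$ has parameter $\pm sr$, up to conjugation when $d=2$. So $x_a(r)\in L$, a contradiction.

Suppose that $c$ is short and the type is ${}^2A_3$. Let $x'=x_a(k)$. By (2.2), the $(a+2c)$-component of $[x,x_c(sr)]$ has parameter $\pm s^2\mathrm N(r)k+f(r)$ with $f$ linear over $K_0$. Lemma 2.1(b) gives $k\in A$.

In type ${}^2A_4$, first take $c=e_1-e_2$ and $x=x_2(\zeta)x_{1,-2}(\xi)x_1(\zeta')$. The $e_1$-component of $[x_{12}(sr),x]$ gives
$$sr\cdot\zeta\oplus(0,f(r))\in\Omega,\qquad f(r)=s(\bar r\xi-r\bar\xi).$$
Apply $r\cdot$ to the instance $r=1$ and subtract. This gives $(0,\mathrm N(r)f(1)-f(r))\in\Omega$. By Lemma 2.1(b) we get $(0,f(1))\in\Omega$, and so $\zeta\in\Omega$.

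Finally take $c=e_2$ and $x=x_{12}(\xi)x_1(t,u)x_{1,-2}(\xi')$. For $y=x_2(sr\cdot(t',u'))$, the $(e_1+e_2)$-component of $[x,y]$ has parameter
$$-s^2\mathrm N(r)\xi\bar u'+s\bar rt\bar t'.$$
Lemma 2.1(b) gives $\xi\bar u'\in I_+$. Hence $\xi u'\bar u'\in I_-$ for all $(t',u')\in\mathcal A(R)$, and $\xi\in I_-$ by Lemma 2.1(c). ∎

**Corollary 4.3.** *Let $x\in X_a(R)$. If all components of $[x,y]$ lie in $L$ whenever $y\in X_c(R)$ and $c\ne\pm a$, then $x\in L_a$.*

*Proof.* If $\Psi\ne B_2$, take a long root $c\neq -a$ at an obtuse angle with $a$. If $\Psi=B_2$, take $c$ so that $\{a,c\}$ is a base. Apply Lemma 4.2. ∎

## 5. The Subgroup $E(R,L)$

Let $L$ be proper at $\mathfrak p$. In Lemma 5.1 and Proposition 5.2 all groups are taken over $R_S$, and we write $L$ for $L_S$.

**Lemma 5.1.** *Let $P=MV$ be a proper standard parabolic subgroup and let $g\in P$. If $[g,y]\in V(L)$ for small $y\in V$, then $g\in(U^-(L)\cap M)B$.*

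*Proof.* The element $g_\kappa$ centralizes $V_\kappa$. By Lemma 3.1(c), $g$ lies in the big cell. So $g=vb$ with $v\in U^-\cap M$ and $b\in B$.

**Case A: $\Psi\ne B_2$.** The hypothesis survives left multiplication by $U^-(L)\cap M$. So we may delete the components of $v$ that lie in $L$. Suppose that some remain, and let $x_a$ be one whose height is closest to $0$.

The long roots form an irreducible system of full rank. Hence the long roots of $V$ span, and one of them, $c$, is not orthogonal to $a$. Replacing $c$ by its reflection in $a$ if necessary, we have $\langle a,c^\vee\rangle=-1$.

Let $y=x_c(s)$ be small and put $y'={}^{b^{-1}}y$. By Lemma 3.2, $[g,y']={}^vy\,y'^{-1}$ lies in $V(L)$. Use the grading of the roots defined by $P$. Both ${}^vy$ and $y'$ involve only roots of degree at least that of $c$, and on such elements the $(a+c)$-component is a homomorphism. This component is trivial for $y'$, because $a+c$ has smaller height than $c$. For ${}^vy$ it equals that of $[x_a,y]$, by the choice of $a$. Hence $x_a\in L$, a contradiction.

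**Case B: $\Psi=B_2$.** We may assume that $P=P_\alpha$, so that $v\in X_{-\alpha}$. Let $c$ be the root of $V$ for which $\{-\alpha,c\}$ is a base. Write $g=vuh$, where $h\in X_cX_\alpha T$ and $u$ involves the two roots of $V$ other than $c$. The element $h$ normalizes $X_c$. For small $y\in X_c$ and $y'={}^{h^{-1}}y$, we have
$$[g,y']=[vu,y]\,yy'^{-1}\in V(L).$$
The first factor has no $c$-component, and $yy'^{-1}\in X_c$. So $[vu,y]\in V(L)$, and Lemma 4.2 gives $v\in L$. ∎

Put
$$T_L=\{t\in T:[t,X_a]\subset L_a\text{ for all }a\},\qquad \Gamma=U^-(L)\,T_L\,U(L).$$
For $P_\alpha=MV$, let $Z_\alpha$ be the group of elements of $M$ that act trivially on $V/V(L)$ and on $V^-/V^-(L)$.

**Proposition 5.2.** *The set $\Gamma$ is a group, does not depend on the positive system, and is normalized by every $X_a$. For each simple root $\alpha$ we have $\Gamma=V^-(L)Z_\alpha V(L)$.*

*Proof.* The group $Z_\alpha$ contains $L_{\pm\alpha}$ and $T_L$, and it is normalized by $X_{\pm\alpha}$. Apply Lemma 5.1 to the given positive system and to its reflection in $\alpha$. This gives
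$$Z_\alpha=L_{-\alpha}(Z_\alpha\cap T)L_\alpha,\qquad Z_\alpha\cap X_{\pm\alpha}=L_{\pm\alpha}.$$
For $t\in Z_\alpha\cap T$ we have $[t,X_{\pm\alpha}]\subset Z_\alpha\cap X_{\pm\alpha}$. So $Z_\alpha\cap T=T_L$, and the last assertion follows.

That assertion shows that $\Gamma$ is normalized by $X_{\pm\alpha}$, and is unchanged when the positive system is reflected in $\alpha$. Hence $\Gamma$ is independent of the positive system and is normalized by all $X_a$. It is stable under left multiplication by $T_L$. It is also stable under left multiplication by each $L_a$, as we see by making $a$ negative. So it is a group. ∎

**Corollary 5.3.** *Over $R$ we have $E(R,L)\cap U=U(L)$ for every level $L$ and every positive system.*

*Proof.* If $L$ is proper at $\mathfrak p$, then $\lambda E(R,L)\subset\Gamma$ and $\Gamma\cap U(R_S)=U(L_S)$. If it is not, then $U(L_S)=U(R_S)$ by Lemma 4.1(b). Now use Lemma 4.1(a). ∎

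## 6. Proofs of Theorems 1.3 and 1.4

The proofs rest on two propositions, established in Sections 7 and 8.

**Proposition 6.1.** *Let $H$ be normalized by $E$. In type ${}^3D_4$, assume also that $H$ contains the short root elements with parameters in $Rk$ whenever it contains the long root elements with parameter $k$. Then the groups $L_a=H\cap X_a$ form a level, and $H\cap U=U(L)$ for every positive system.*

**Proposition 6.2.** *Let $H$ be normalized by $E$. Suppose that $L$ is a level with $H\cap U=U(L)$ for every positive system. Then $[H,E]\subset E(R,L)$.*

### 6.1. Triality

Each homomorphism $f\colon R\to\mathbb F_2$ with $f\theta=f$ maps $G_\sigma(R)$ to $G(\mathbb F_2)^\rho\cong G_2(2)$. The derived subgroup of $G_2(2)$ is simple of index $2$ and contains the long root elements. So we obtain a character $\chi_f\colon G_\sigma(R)\to\mathbb F_2$ with $\chi_f(x_b(r))=f(r)$ for short $b$.

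**Lemma 6.3.** *In type ${}^3D_4$, the group $[E(R,L),E]$ is the common kernel of the characters $\chi_f$ on $E(R,L)$.*

*Proof.* Commutators lie in every kernel. For the converse, let $L=(A,I)$, and consider the abelian group $E(R,L)/[E(R,L),E]$, on which $E$ acts trivially. The long root elements of $L$ vanish in it by (2.1). Let $\delta(r)$ be the class of $x_b(r)$, for $b$ short and $r\in I$. Conjugation by the elements $n_c$ and $n_c^2$ shows that $\delta(r)=\delta(-r)$, and that $\delta$ does not depend on $b$. Thus $\delta$ is additive and surjective.

By (2.3),
$$\delta(r\times r')=0\quad(r\in I,\ r'\in R),\qquad \delta(kr)=\delta(kr^\#)\quad(k\in A\text{ or }r\in I).$$
Taking $r'=1$ gives $\delta(r)=\delta(\mathrm{Tr}\,r)$.

Suppose that $r\in I$ is killed by every $f$. Then so is $k=\mathrm{Tr}(r)\in A$, and we must show that $\delta(k)=0$. Consider the ideal $\{j\in K:\delta(Kjk)=0\}$. By the second relation it contains $1-k$ and all $j^2-j$. It also contains all $\mathrm{Tr}(r_1\times r_2)$, since for $j\in K$
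$$\delta(jk\,\mathrm{Tr}(r_1\times r_2))=\delta((jkr_1)\times r_2)=0.$$

If this ideal lay in a maximal ideal $\mathfrak p$, then $K/\mathfrak p=\mathbb F_2$, and $\mathrm{Tr}$ modulo $\mathfrak p$ would be an invariant ring homomorphism $f$. It would satisfy $f(k)=3k=1$, a contradiction. So the ideal is $K$. ∎

*Proof of Theorem 1.4.* Let $H$ be normalized by $E$, and put $\hat H=\{g\in G_\sigma(R):[g,E]\subset H\}$. By Theorem 1.2 and the identity
$$[gg',y]=[g,{}^{g'}y]\,[g',y],\tag{6.1}$$
this is a group. It contains $H$ and is normalized by $E$. By (2.1), $H$ and $\hat H$ contain the same long root elements, and their parameters form an ideal $A$ of $K$.

For $k\in A$ and $r\in R$, the first formula of (2.3) gives $x_{a+b}(\pm kr)x_{a+2b}(\pm kr^\#)\in H$. The Weyl group is transitive on ordered pairs of short roots at angle $\pi/3$. So the image of $x_b(RA)$ in $E/(E\cap H)$ is the same for all short roots $b$. Every root subgroup commutes with some short root subgroup, so this image is central. Hence $x_b(RA)\subset\hat H$.

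Propositions 6.1 and 6.2 now apply to $\hat H$. They give a level $L$ with $E(R,L)\subset\hat H\subset C(R,L)$. Therefore $[E(R,L),E]\subset H\subset C(R,L)$.

Conversely, Lemma 6.3 gives $[C(R,L),E]\subset[E(R,L),E]$. So every subgroup in the sandwich is normalized by $E$.

For uniqueness, suppose that $[E(R,L),E]\subset C(R,L')$. By Corollaries 5.3 and 4.3, the group $C(R,L')$ meets $X_a$ in $L'_a$. So it meets each $U$ in $U(L')$, by Proposition 6.1. Corollary 4.3 now gives $L\subset L'$, and uniqueness follows by symmetry. ∎

### 6.2. The sandwich theorem

For ${}^2A_n$ with $n\ge5$ we use the following result. It is the main theorem of [BP] together with its Theorem 39, for a commutative ring and the maximal form parameter. The groups of [BP] include the even-dimensional unitary groups.

**Theorem 6.4** (Bak and Preusser). *Let the type be ${}^2A_n$ with $n\ge5$, and let $G$ be simply connected. Then $[E(R,L),E]=E(R,L)$ for every level. For each subgroup $H$ normalized by $E$, there is a unique level $L$ with $[H,E]=E(R,L)\subset H$.*

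*Proof of Theorem 1.3.* Assume (b). We show three things: (a) holds, $[E(R,L),E]=E(R,L)$ for every level, and $E(R,L)$ determines $L$. Together they give $[H,E]=E(R,L)$ and uniqueness.

In type ${}^3D_4$, condition $(*)$ says that there are no characters $\chi_f$. So the three claims follow from Theorem 1.4, Lemma 6.3 and Corollary 5.3.

In types ${}^2A_3$, ${}^2A_4$, ${}^2D_n$ and ${}^2E_6$, statement (a) follows from Propositions 6.1 and 6.2. By Proposition 6.1 and Corollary 4.3, the level of $[E(R,L),E]$ contains $L$, which gives the second claim. The third is Corollary 5.3.

In type ${}^2A_n$ with $n\ge5$, the group $E$ is a central quotient of the simply connected elementary group $\tilde E$, which is perfect. By Theorem 1.2, $[H,E]$ is a normal subgroup of $E$. Theorem 6.4, applied to its preimage, gives a level with $[[H,E],E]=E(R,L)$. The three subgroups lemma gives
$$[H,E]=[H,[E,E]]\subset[[H,E],E].$$
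Hence $[H,E]=E(R,L)\subset H$. The second claim descends from $\tilde E$. For the third, $\tilde E(R,L)$ is the commutator of $\tilde E$ with the preimage of $E(R,L)$.

Now suppose that (b) fails, so that $\Psi$ has rank $2$ and an invariant homomorphism $f\colon R\to\mathbb F_2$ exists. The image $\bar E$ of $E$ in $G(\mathbb F_2)$ is $\mathrm{Sp}_4(2)$ or $G_2(2)$; in type ${}^2A_4$ this uses $(**)$. Its derived subgroup is nonabelian simple of index $2$. Let $H\subset E$ be the preimage of this derived subgroup.

If $H\subset C(R,L)$, then $E(R,L)$ has nontrivial image in $\bar E$. By Lemma 4.1(b), whose proof does not use $(*)$, that image is all of $\bar E$. So $E(R,L)\not\subset H$, and (a) fails. ∎

## 7. Proof of Proposition 6.1

All groups in this section are taken over $R$. The groups $L_a=H\cap X_a$ are normal in $X_a$ and are permuted by the $n_b$. We say that an element of $H\cap U$ *splits* if its components lie in $H$.

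**Case A: $\Psi=B_n$ with $n\ge3$, or $\Psi=F_4$.** First let $z\in H\cap X_{e_1+e_2}X_{e_1}$. The commutator $[z,x_{e_3-e_2}(1)]$ is a long root element whose parameter is, up to sign, that of the long component of $z$. So $z$ splits. By conjugation, the same holds for any two roots at angle $\pi/4$. The commutators in (2.1) and (2.2) therefore split, and $L$ is a level.

Suppose that $H\cap U\ne U(L)$. Since $U$ is nilpotent, there is $z\in(H\cap U)\setminus U(L)$ that is central modulo $U(L)$. Apply Lemma 4.2 to every positive long root $c$. It shows that we may assume $z$ involves only roots $a$ with $(a,c)\ge0$ for all such $c$. These roots are
$$e_1+e_2,\qquad e_1,\qquad\text{and, in }F_4,\quad \tfrac12(1,1,1,1),\quad \tfrac12(1,1,1,-1).$$
Their root subgroups commute. Pair them, in this order, with the long roots
$$e_3-e_2,\qquad e_2-e_1,\qquad -e_3-e_4,\qquad e_4-e_3.$$
Each of these long roots $c$ is at an obtuse angle with its partner $a$ and is orthogonal to the others. So $[z,X_c]=[z_a,X_c]$, and these commutators split by the first paragraph. Lemma 4.2 gives $z_a\in L$ for each $a$, a contradiction.

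**Case B: $\Psi=B_2$.** Let $a$ (long) and $b$ (short) be the simple roots. We first show that elements of $H\cap X_{a+b}X_{a+2b}$ split.

In type ${}^2A_4$, let $\mathcal H$ be the group of pairs $(\zeta,\xi)$ such that $z=x_1(\zeta)x_{1,-2}(\xi)\in H$, and write $\zeta=(t,u)$. Commuting $z$ with $x_{12}(r)$ shows that $x_1(0,\bar r\xi-r\bar\xi)\in H$ for all $r$. By conjugation, the same holds for $x_2$. So in $[x_{21}(r),z]$ we may discard the contribution of $x_{1,-2}(\xi)$, and we obtain
$$x_{2,-1}(-r\bar u)\,x_2(r\cdot\zeta)\in H.$$
Conjugation by $x_{12}(1)x_{21}(-1)x_{12}(1)$ turns this element into $x_{1,-2}(r\bar u)x_1(r\cdot\zeta)$. Thus
$$(\zeta,\xi)\in\mathcal H\ \Longrightarrow\ (r\cdot\zeta,\ r\bar u)\in\mathcal H\quad\text{for all }r\in R.\tag{7.1}$$

In type ${}^2A_3$, let $\mathcal H$ consist of the pairs $(u,\xi)$ with $z=x_{a+2b}(u)x_{a+b}(\xi)\in H$. Commuting with $X_b$ shows that long root elements with parameters in $\mathrm{Tr}(R\xi)$ lie in $H$. Commute $z$ with $x_{-b}(r)$, discard the trace term, and conjugate by $n_b$. We obtain $(\mathrm N(r)u,ru)\in\mathcal H$. Signs and conjugates are absorbed by changing $r$ and inverting. This is (7.1) with $\zeta=u$ and $r\cdot\zeta=\mathrm N(r)u$.

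In both types, apply (7.1) first with $r$ and then with $r'$, and also once with $r'r$. This gives
$$(r'r\cdot\zeta,\ r'r\bar r\bar u)\in\mathcal H,\qquad (r'r\cdot\zeta,\ r'r\bar u)\in\mathcal H.$$
Hence $(0,r'(r\bar r-r)\bar u)\in\mathcal H$, and so $(0,\bar u)\in\mathcal H$ by Lemma 2.1(a). Since $(\zeta,\bar u)\in\mathcal H$, we get $(\zeta,0)\in\mathcal H$. Thus $z$ splits. The argument applies to every positive system, so $L$ is a level.

Now let $z\in H\cap U$ be arbitrary. Then $[z,X_a]\subset H\cap X_{a+b}X_{a+2b}\subset U(L)$. By Lemma 4.2, the $b$-component of $z$ lies in $L$, and we cancel it. Then $[z,X_b]\subset H\cap X_{a+b}X_{a+2b}$, so the $a$-component lies in $L$ as well. What remains splits by the above.

**Case C: $\Psi=G_2$.** Let $A$ and $I$ be the long and short parameter sets of $L$. By assumption $RA\subset I$. Put $U_3=X_{a+2b}X_{a+3b}X_{2a+3b}$ and $U_2=X_{a+b}U_3$.

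If $z\in H\cap U_3$, the commutators $[z,x_{\pm a}(1)]$ show that both long components of $z$ lie in $H$. So $z$ splits.

Let $z\in H\cap x_{a+b}(r)U_3$. The commutator $[z,x_b(1)]$ lies in $U_3$, and its short component gives $\mathrm{Tr}(r)-r\in I$. The commutator $[z,x_{a+2b}(1)]$ gives $\mathrm{Tr}(r)\in A\subset I$. So $r\in I$, and $z$ splits.

Finally let $z\in H\cap x_a(k)x_b(r)U_2$. The commutator $[z,x_{a+3b}(1)]$ gives $k\in A$, so we may cancel $x_a(k)$. Then $[z,x_a(1)]\in x_{a+b}(\pm r)U_3$, which gives $r\in I$. So $z$ splits.

This holds for every positive system. In particular the commutators (2.3) split, and $L$ is a level. ∎

## 8. Proof of Proposition 6.2

We must show that $[h,y]\in F:=E(R,L)$ for given $h\in H$ and $y\in E$. The hypotheses pass to sufficiently large finitely generated invariant subrings; for $(*)$ this follows from Lemma 2.1(a). So we may assume that $R$ is Noetherian.

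Fix $\mathfrak p$, and take $s_0$ and $G_0$ as in (3.3). For $Y=H$ or $Y=F$, put
$$Y_0=\lambda(Y\cap G_0),\qquad Y^*=\{g\in G_\sigma(R_S):[g,y]\in Y_0\text{ for small }y\}.$$
By Lemma 3.2 and (6.1), $Y^*$ is a group. It contains $\lambda(Y)$ and is normalized by $\lambda(E)$. Also $F^*\subset H^*$.

It suffices to prove that $H^*\subset F^*$. Indeed, (3.3) then gives $[h,E(s)]\subset F$ for some $s\in S$. The elements $y\in E$ with $[h,y]\in F$ form a subgroup, so Lemma 3.3 finishes the proof.

If $L$ is not proper at $\mathfrak p$, then $F^*=G_\sigma(R_S)$ by Lemmas 4.1(b) and 3.2. So let $L$ be proper at $\mathfrak p$. From now on, root subgroups and parabolic subgroups are taken over $R_S$, and we write $L$ for $L_S$. We record three facts.

1. $H_0\cap U\subset F_0\cap U(L)$ for every positive system. This follows from (3.3) and the hypothesis.
2. $L_a\subset F^*$ for all $a$. For $x\in L_a$, the elements $y\in\lambda(E)$ with $[x,y]\in F_0$ form a subgroup. By (3.2), with $x_0$ in the level, it contains $\lambda(s\cdot X_b(R))$ for a suitable $s$ and all $b\ne\pm a$. By (3.1), it contains all small elements.
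3. $H^*\cap T\subset F^*\cap T_L$. For $t\in H^*\cap T$ and small $y\in X_a$, fact 1 gives $[t,y]\in F_0\cap L_a$. Moreover, conjugation by $t$ commutes with scaling.

By facts 2 and 3, $H^*\cap\Gamma\subset F^*$. It remains to prove that $H^*\subset\Gamma$.

**Step 1: $H^*\cap P\subset\Gamma$ for every proper parabolic subgroup $P=MV$ that is standard for some positive system.**

Let $g\in H^*\cap P$. For small $y\in V$ we have $[g,y]\in H_0\cap V\subset V(L)$. By Lemma 5.1 and fact 2, we may assume that $g\in B$.

Order the positive roots $a_1,\dots,a_N$ as their walls are crossed by a minimal gallery to the opposite chamber. Write $g=x_1\cdots x_Nt$ in this order. Then $g\in P_{a_1}$. Lemma 5.1, for the positive system reflected in $a_1$, gives $x_1\in L$. Cancel $x_1$. The root $a_2$ is simple in the new system, so we can continue in the same way. In the end $t\in H^*\cap T\subset T_L$.

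**Step 2: $H^*\cap V^-P\subset\Gamma$, where $P=P_\alpha=MV$ and $\alpha$ is a long simple root.**

Let $g=vq\in H^*$ with $v\in V^-$ and $q\in P$. By Step 1 it is enough to show that $v\in V^-(L)$. Suppose this fails. Choose a counterexample with $v$ as deep as possible in the lower central series of $X_\alpha V^-$.

For small $y\in X_\alpha$, put $y'={}^{q^{-1}}y\in P$. Then
$$[g,y']=[v,y]\cdot yy'^{-1}\in H^*.$$
By the choice of $g$, we have $[v,y]\in V^-(L)$. Hence $y'y^{-1}\in H^*\cap P$, which lies in $\Gamma\cap P=V(L)Z_\alpha$ by Step 1.

Write $q=lu$ with $l\in M$ and $u\in V$, and put $z={}^{l^{-1}}y$. Then $y'y^{-1}=[u^{-1},z]\cdot zy^{-1}$. So $zy^{-1}\in Z_\alpha$ and $[u^{-1},z]\in V(L)$. Since $Z_\alpha$ acts trivially on $V/V(L)$, we also get $[u^{-1},y]\in V(L)$.

Next, $z_\kappa\in\mathbf B(\kappa)$, because $Z_\alpha$ reduces into $\mathbf T(\kappa)$. For $y=x_\alpha(s)$, the element $y_\kappa$ is regular unipotent in the Levi subgroup of $G(\kappa)$. Hence $l_\kappa\in\mathbf B(\kappa)$, and so $l\in X_{-\alpha}TX_\alpha$.

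Lemma 4.2, applied to $v$ and to $u^{-1}$, gives
$$v\in V^-(L)(V^-\cap P^\alpha),\qquad u\in(V\cap P^\alpha)V(L).$$
After cancelling the factors in $V^\pm(L)$, we have an element of $H^*$ of the form
$$g=v\,x\,p,\qquad v\in(V^-\cap P^\alpha)\setminus V^-(L),\quad x\in X_{-\alpha},\quad p\in P\cap P^\alpha.$$

We claim that $x\in L$. Consider the positive system formed by the roots of $V^\alpha$ and the roots of $V^-$ orthogonal to $\alpha$. Its unipotent group contains $v$ and $V^\alpha$, and its highest root is $\alpha$. Let $\beta$ be its simple root with $\langle\beta,\alpha^\vee\rangle=1$, and put $c=\alpha-\beta$.

If $\Psi\ne B_2$, then $\beta$ and $c$ are long, and $[x,X_c]\subset X_{-\beta}$. If $\Psi=B_2$, then $[x,X_c]\subset X_{-\beta}X_{\alpha-2\beta}$, where $\alpha-2\beta$ is the other simple root. For small $y\in X_c$, put $y'={}^{p^{-1}}y\in V^\alpha$. Then
$$[g,y']={}^v[x,y]\cdot{}^vy\,y'^{-1},\qquad {}^vy\,y'^{-1}\in V^\alpha.$$
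This element lies in $H^*$ and in the parabolic subgroup $P_\beta$ of the new positive system. By Step 1 it lies in $\Gamma$.

Since $v$ normalizes $\Gamma$ and $V^\alpha$, we get $[x,y]\in\Gamma V^\alpha$. The roots occurring in $[x,y]$ are not roots of $V^\alpha$. So, by uniqueness in the big cell of the new system, the components of $[x,y]$ lie in $L$. Lemma 4.2 now gives $x\in L$, as claimed.

Finally, $g=x[x^{-1},v]\cdot vp$, and $x[x^{-1},v]\in U^-(L)\subset H^*$. So $vp\in H^*\cap P^\alpha\subset\Gamma$. As $p\in P$, Proposition 5.2 gives $v\in V^-(L)$. This is a contradiction.

**Step 3: $H^*\subset\Gamma$.**

By Step 2, it is enough to show that every $g\in H^*$ has $g_\kappa\in\mathbf B(\kappa)$. By Lemma 3.1(b), after conjugation by an element of $\lambda(U(R))$ we have $g_\kappa=nu$ with $u\in U_\kappa$. For $x\in\lambda(U(R))$, the commutator $[g,x]$ lies in $H^*$, and
$$[g,x]_\kappa\in{}^n\mathbf U(\kappa)\cdot\mathbf U(\kappa)\subset\mathbf U^-(\kappa)\mathbf U(\kappa).$$
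So $[g,x]$ lies in the big cell, and hence in $\Gamma$ by Step 2. But $\Gamma$ reduces into $\mathbf T(\kappa)$, so $[g,x]_\kappa=1$. Thus $g_\kappa$ centralizes $U_\kappa$, and Lemma 3.1(c) completes the proof. ∎

## 9. Examples

**Example 9.1** (condition $(**)$ cannot be omitted). Let $\omega$ be a primitive cube root of unity, and let
$$R=\mathbb Z[\omega][x,y,\varepsilon]/(\varepsilon^2).$$
Let $\theta$ send $\varepsilon$ to $-\varepsilon$ and fix $\omega,x,y$. Then $(*)$ holds. On the other hand, both coordinates of every element of $\mathcal A(R)$ lie in $\mathfrak d=(2,\varepsilon)$, and $R/\mathfrak d=\mathbb F_4[x,y]$.

Take the simply connected group of type ${}^2A_4$. Modulo $\mathfrak d$ the short root elements vanish. So $E$ maps onto the direct product of two copies of $E_2(\mathbb F_4[x,y])$, one for each pair of opposite long roots. In the subgroup $\mathrm{SL}_2(R)\subset G_\sigma(R)$ of the root $e_1-e_2$, take Cohn's matrix
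$$g=\begin{pmatrix}1+xy&x^2\\-y^2&1-xy\end{pmatrix}.$$
The first row of ${}^gx_{12}(1)$ is $(1+y^2+xy^3,\ (1+xy)^2)$.

By Cohn [C, §7], if the first row of a matrix in $E_2(k[x,y])$, for $k$ a field, consists of polynomials of equal positive degree, then their leading forms are proportional. Here the leading forms are $xy^3$ and $x^2y^2$. So ${}^gx_{12}(1)\notin E$. Thus $E$ is not normal, and $H=G_\sigma(R)$ lies in no $C(R,L)$.

**Example 9.2** (ideals do not suffice for triality). Let $R=\mathbb Q[x,y]/(x,y)^2$, with $\theta(x)=y$ and $\theta(y)=-x-y$. For every line $\ell\subset\mathbb Qx+\mathbb Qy$, the pair $L=(0,\ell)$ is a level. Indeed, $K=\mathbb Q$, the trace vanishes on $(x,y)$, and $r\times1=-r$ for $r\in\ell$.

The normal subgroup $E(R,L)$ of $E$ is not central. By Corollary 5.3 it contains $E(R,J)$ only for $J=0$, since no line is invariant. So Theorem 1.1 fails in type ${}^3D_4$ even over $\mathbb Q$-algebras.

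For $d=2$, ideals suffice under a condition weaker than $1/2\in R$.

**Proposition 9.3.** *Let $d=2$, and suppose that $r_0+\bar r_0=1$ for some $r_0\in R$. Then $(*)$ and $(**)$ hold. In all types, the levels are exactly the families of root elements trivial modulo $J$, where $J$ is an invariant ideal.*

*Proof.* An invariant $f$ would give $1=2f(r_0)=0$, so $(*)$ holds. The pairs $(1,r_0)$ and $(1,\bar r_0)$ give $(**)$. Invariant ideals clearly define levels.

Let $(A,I)$ be a level. Then $A=I\cap K$, since $k=\mathrm{Tr}(r_0k)$ for $k\in K$. For $m\in I$ we have $r^2m=r\,\mathrm{Tr}(rm)-\mathrm N(r)\bar m\in I$. So the ring $\{r:rI\subset I\}$ contains $K$ and all elements $r^2+\mathrm N(r)=\mathrm{Tr}(r)r$. In particular it contains the elements of trace $1$. These span $R$ over $K$, so $I$ is an ideal.

In type ${}^2A_{2n}$, the identity $\xi=\xi r_0+\xi\bar r_0$ gives $I_+=I_-=:I$. For $\xi\in I$ we have $r\xi\cdot(1,r_0)\in\Omega$ for all $r$. The first coordinates of $\Omega$ lie in $I$, as we see by taking $t'=1$. So $I$ is an ideal and $\Omega\subset I^2$, the set of pairs from $I$.

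Conversely, let $(t,u)\in\mathcal A(R)$ with $t,u\in I$. It differs from $t\cdot(1,r_0)$ by a pair $(0,u')$ with $u'\in I$ and $\bar u'=-u'$. Then $u'=r_0u'-\overline{r_0u'}$, so $(t,u)\in\Omega$. ∎
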